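\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lb}{\overline\Lambda}
\newcommand{\mb}{\overline\mu}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\title{Necessary and sufficient conditions for the strong law of the intrinsic area near the origin of a growth-fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(t)$ be the intrinsic area of the ball of radius $t$ around the root of a self-similar growth-fragmentation with index $\alpha<0$. Ged obtained an almost sure equivalent of $A(t)$ as $t\to0$ when the rate of small fragments varies regularly with an index in a certain interval. We treat every index, and give an explicit necessary and sufficient condition for such an equivalent to exist. At the critical index, a threshold appears at the scale of the iterated logarithm. We also characterize the weak law of large numbers and obtain non-degenerate limit laws below the threshold. Finally, we replace regular variation by a bound on the gap between the upper and lower orders of the rate, and show that some such bound is needed.
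\end{abstract}

\section{Introduction}

Self-similar growth-fragmentations, introduced by Bertoin \cite{B17}, describe cells whose sizes evolve as positive self-similar Markov processes, each negative jump producing a daughter. When the index $\alpha$ is negative and the cumulant function has a suitable root $\omega_-$, the leaves of the genealogical tree carry a natural measure, the intrinsic area \cite{BBCK,BCR}. We are concerned with the area $A(t)$ of the leaves at height at most $t$, whose regularity was studied in \cite{G19}. In a Brownian disk it corresponds to the volume of the $t$-neighbourhood of the boundary, for which Le Gall \cite{LG} proved a strong law of large numbers as $t\to0$.

Ged \cite[Theorem 1]{G} extended this law to growth-fragmentations. Let $\Lb(u)$ be the rate of the jumps smaller than $-u$ of the driving L\'evy process. He assumes that the cumulant has a second root $\omega_+$ and that $\Lb$ varies regularly at $0$ with index $-\rho$, where
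\begin{equation}\label{ged}
\max(2\omega_--\omega_+,|\alpha|)<\rho<\omega_- ,
\end{equation}
and concludes that $A(t)$ is almost surely equivalent to its mean. To our knowledge this is the most general result so far.

Theorem \ref{T1} determines exactly when this conclusion holds for a regularly varying $\Lb$. The root $\omega_+$ plays no role: the strong law holds for every $\rho>|\alpha|$, including $\rho=\omega_-$, and fails under every normalization for $\rho<|\alpha|$. The main work concerns $\rho=|\alpha|$. There, for instance, if $\Lb(u)\sim u^{-|\alpha|}(\log\log 1/u)^\beta$, the weak law holds if and only if $\beta>0$, and the strong law if and only if $\beta>1$. The general criterion is more delicate, and it can be destroyed by \emph{increasing} $\Lb$.

One may then ask whether regular variation is needed. Theorem \ref{T2} shows that it is enough that $\log\Lb(u)/\log(1/u)$ have a limit larger than $|\alpha|$, or oscillate within an explicit window. On the other hand, a lower bound $\Lb(u)\ge u^{-\rho}$ with $\rho>|\alpha|$ does not even imply a weak law.

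We compare $A$ with the area produced by a Poissonian immigration of cells. For pure fragmentations this point of view is due to Haas \cite{H}, who used it to obtain limits in distribution; parts (ii) and (iii) of Proposition \ref{P1} are counterparts of her results. Our criterion is in the spirit of those of Prokhorov \cite{P} and Nagaev \cite{N} for sums of independent variables. The new difficulty is that the summands are rescaled copies of $A$, so their tails are not known in advance. We control them by an exponential supermartingale along the genealogy. The proofs do not use Theorem 1 of \cite{G}.

Section 2 sets up the model and the comparison, and Section 3 states the results. Section 4 deals with the mean, Theorem \ref{T2} and the weak limits. Section 5 treats the critical index and proves Theorem \ref{T1}. Section 6 returns to random maps.

\section{Self-similar growth-fragmentations}

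Below, $c$ and $C$ are positive constants that may change from line to line. We use Karamata's theorems and Potter's bounds in the form given in \cite[\S\S1.5--1.7]{BGT}.

\paragraph{A typical cell.}
Let $\xi$ be a L\'evy process started from $0$, with L\'evy measure $\Lambda$ and $\psi(q)=\log\mathbb E e^{q\xi(1)}$. Set
\[
\Lb(u)=\Lambda((-\infty,-u)),\qquad \kappa(q)=\psi(q)+\int_{(-\infty,0)}(1-e^y)^q\Lambda(\dd y).
\]
We fix $\alpha<0$. Our only standing assumption is that, for some $\omega=\omega_->0$,
\begin{equation}\label{H}
\kappa(\omega)=0\quad\text{and}\quad\kappa(q)<0\ \text{ for some }q>\omega .
\end{equation}
Then $\xi$ has negative jumps and drifts to $-\infty$. We fix $p\in(1,2)$ with $\kappa(p\omega)<0$ and write
\[
a=|\alpha|,\qquad d=\omega/a .
\]
We call $x^a$ the \emph{scale} of a cell of size $x$. By Lamperti's transformation, a cell born with scale $z$ has scale $Z(s)=ze^{a\xi(s)}$ at age $T(s)=\int_0^sZ(v)\dd v$. A jump $y<0$ of $\xi$ at time $s$ creates a daughter of scale $Z(s-)(1-e^y)^a$. Let $\mu$ be the image of $\Lambda|_{(-\infty,0)}$ under $y\mapsto(1-e^y)^a$, and put
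\[
\mb(z)=\mu((z,1)),\qquad V(t)=\int_{(0,t]}z^d\mu(\dd z).
\]
For small $z$ we have $\Lb(2z^{1/a})\le\mb(z)\le\Lb(z^{1/a})$. By \eqref{H}, $V(1)<\infty$, so that $z^d\mb(z)\to0$ as $z\to0$.

\paragraph{The cell system and its area.}
Daughters evolve independently by the same rule. Cells are labelled by the Ulam tree, and the cell $u$ is born at time $b_u$ with scale $\hat z_u$. Let $\PP_x$ be the law of the system when the first cell, Eve, has size $x$. We write $\PP=\PP_1$, $\EE=\EE_1$, and $\mathbf P_z=\PP_{z^{1/a}}$, with expectation $\mathbf E_z$. The system dies out in finite time \cite{B17,BCR}.

For $q\in\{d,pd\}$, the compensation formula gives
\begin{equation}\label{gen}
\EE\sum_{|u|=n}\hat z_u^{\,q}=\big(1-\kappa(aq)/\psi(aq)\big)^n .
\end{equation}
This equals $1$ for $q=d$ and decays geometrically for $q=pd$. The martingale $\MM(n)=\sum_{|u|=n}\hat z_u^{\,d}$ is bounded in $\mathbb L^p$; we recall why, as we do not assume a second root. The variable $V(1)\int_0^\infty Z^d$ is in $\mathbb L^p$ by Minkowski's inequality, since $\psi(p\omega)<0$. So is its difference with $\MM(1)$, by \eqref{gen} and the Burkholder--Davis--Gundy inequality. The von Bahr--Esseen inequality and \eqref{gen} then show that the increments of $\MM(n)$ decay geometrically in $\mathbb L^p$. Hence the limit $\MM$ satisfies $\EE\MM=1$ and $\EE\MM^p<\infty$.

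The intrinsic area gives mass $\hat z_u^{\,d}\MM_u$ to the leaves above $u$, where $\MM_u$ is the copy of $\MM$ built from the descendants of $u$. The height of a leaf is the limit of the birth times of its ancestors. We let $A(t)$ be the area of the leaves of height at most $t$. Thus $A(t)=0$ for $t\le0$, $A(t)\uparrow\MM$, and
\begin{equation}\label{scal}
A\text{ under }\mathbf P_z\text{ has the law of }z^dA(\cdot/z)\text{ under }\PP .
\end{equation}
In the proofs we may therefore take $x=1$. Set $F(t)=\EE A(t)$, and let $I$ be a random variable with distribution function $F$. It is the exponential functional of the tagged cell considered in \cite[Lemma 2]{G}, although we do not use this.

\begin{lem}\label{basic}
\begin{enumerate}
\item Almost surely, $\sup_{|u|=n}\hat z_u\to0$ and $A(1)\le\liminf_n\sum_{|u|=n,\,b_u\le1}\hat z_u^{\,d}$.
\item Let $\Gamma_y$ be the event that no cell ever has scale $y$ or more. Then $\mathbf P_z(\Gamma_y^c)\le(z/y)^d$.
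\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim follows from \eqref{gen}. Next, $A(1)\le\sum_{|u|=n,\,b_u\le1}\hat z_u^{\,d}\MM_u$. By the von Bahr--Esseen inequality, replacing each $\MM_u$ by $1$ makes an error that decays geometrically in $\mathbb L^p$.

(ii) Since $\kappa(\omega)=0$, the sum of $Z(s)^d$ and of the $d$-th powers of the initial scales of the daughters born by time $T(s)$ is a nonnegative local martingale. Stop it when $Z$ reaches $[y,\infty)$. By induction on $n$, the probability that a cell in the first $n$ generations reaches scale $y$ is at most $(z/y)^d$.
\end{proof}

\paragraph{Freezing the Eve cell.}
Under $\PP$, record for each negative jump $y_i$ of $\xi$ its time $s_i$, the number $z_i=(1-e^{y_i})^a$, and the daughter's cell system rescaled to start from $1$, with area function $A_i$. These are the atoms of a Poisson measure with intensity $\mathbf n=\dd s\otimes\mu\otimes\PP$. Decomposing at the first generation, as in \cite[Lemma 1]{G}, gives
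\begin{equation}\label{dec}
A(t)=\sum_i(Z(s_i-)z_i)^dA_i\Big(\frac{t-T(s_i)}{Z(s_i-)z_i}\Big).
\end{equation}
Replacing $Z$ by $1$ yields the nondecreasing process
\[
S(t)=\sum_iz_i^dA_i\Big(\frac{t-s_i}{z_i}\Big),\qquad G(t):=\EE S(t)=\int_0^tg(s)\dd s,\qquad g(s):=\int z^dF(s/z)\mu(\dd z).
\]
The function $g$ is bounded and nondecreasing. By \eqref{dec}, $F(t)=\EE\int_0^\infty Z(s)^dg((t-T(s))/Z(s))\dd s$, so $g(v)>0$ implies $F(t)>0$ for all $t>v$. If $t_0=\inf\{t:F(t)>0\}$ were positive, $g$ would be positive at some $v<t_0$, which is absurd. Thus $F$, $g$ and $G$ are positive on $(0,\infty)$.

For $\lambda\in(1,2]$ let $\tau_\lambda=\inf\{s:Z(s)\notin[1/\lambda,\lambda]\}$. Removing the large jumps and applying Doob's inequality gives
\begin{equation}\label{exit}
\PP\Big(\sup_{s\le t}|\xi(s)|>u\Big)\le Ct/u^2\qquad(u\le1,\ t\le 2).
\end{equation}

\begin{lem}\label{sandwich}
On $\{\tau_\lambda>\lambda t\}$,
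\begin{equation}\label{sw}
\lambda^{-d}S(t/\lambda)\le A(t)\le\lambda^dS(\lambda t).
\end{equation}
Moreover, with $R_\lambda(t)=\EE[Z(\tau_\lambda)^dF(t/Z(\tau_\lambda));\tau_\lambda\le\lambda t]$,
\begin{align}
\lambda^{-d}\PP(\tau_\lambda>t)G(t/\lambda)&\le\EE\min(A(t),S(t)),\label{low}\\
F(t)&\le\lambda^dG(\lambda t)+R_\lambda(t).\label{up}
\end{align}
\end{lem}

\begin{proof}
If $s_i\le\tau_\lambda$, then $s_i/\lambda\le T(s_i)\le\lambda s_i$. So the $i$-th term of \eqref{dec} lies between the $i$-th terms of $\lambda^{-d}S(t/\lambda)$ and $\lambda^dS(\lambda t)$. Summing the lower bounds over $s_i\le\tau_\lambda$ gives \eqref{low}. The terms with $s_i>\tau_\lambda$ vanish if $\tau_\lambda>\lambda t$. By the strong Markov property, their sum has mean at most $R_\lambda(t)$. This gives \eqref{sw} and \eqref{up}.
\end{proof}

Letting $\lambda\downarrow1$ in \eqref{sw} shows that, for a regularly varying $b$, the ratios $A(t)/b(t)$ and $S(t)/b(t)$ have the same limits as $t\to0$, almost surely or in distribution. We use this without further comment.

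\section{Main results}

All limits in $t$ are taken as $t\to0+$. Suppose first that
\begin{equation}\label{RV}
\Lb\text{ varies regularly at }0\text{ with index }-\rho,\qquad\rho\ge0 .
\end{equation}
Necessarily $\rho\le\omega$. The number of daughters that are born by time $t$ and have scale at least $t$ is of order
\[
L(t)=t\,\Lb(t^{1/a}).
\]
Put $L_n=L(2^{-n})$ and $W(m)=\#\{n\ge1:L_n\le m\}$. Our criterion consists of two conditions:
\begin{gather}
\sum_{i,j\ge1}2^{-j}L_i\,\one_{\{L_{i+j}\le KL_j\}}<\infty\quad\text{for every }K>0,\tag{C1}\label{C1}\\
\lim_{k\to\infty}\ \sup_{j\ge1}\frac{\log^+W(kL_j)}{kj}=0.\tag{C2}\label{C2}
\end{gather}
The first prevents a single daughter from carrying a positive fraction of $A(t)$ at arbitrarily small times. The second does the same for an unusually large group of daughters.

\begin{thm}\label{T1}
Assume \eqref{H} and \eqref{RV}, and let $x>0$. The following are equivalent.
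\begin{enumerate}
\item There is a deterministic $b>0$ such that $A(t)/b(t)\to1$, $\PP_x$-almost surely.
\item $A(t)/\EE_xA(t)\to1$, $\PP_x$-almost surely and in $\mathbb L^1$.
\item Conditions \eqref{C1} and \eqref{C2} hold.
\end{enumerate}
They hold if $\rho>a$ and fail if $\rho<a$. Moreover, whenever $\rho>0$,
\begin{equation}\label{mean}
\EE_xA(t)\sim\frac{a}{\omega+a-\rho}\,\mathbb E\big(I^{(\rho-\omega)/a}\big)\,x^{\rho-a}\,tV(t),
\end{equation}
and the moment of $I$ is finite.
\end{thm}

If $0<\rho<\omega$, then $V(t)\sim\frac{\rho}{\omega-\rho}t^{\omega/a}\Lb(t^{1/a})$, so under \eqref{ged} we recover the equivalent of \cite{G}. If $\rho=\omega$, then $V$ varies slowly. At the critical index the criterion often simplifies.

\begin{cor}\label{Cor}
Assume \eqref{H} and \eqref{RV} with $\rho=a$.
\begin{enumerate}
\item If $L_n\ge n^c$ for some $c>0$ and all large $n$, the strong law holds.
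\item If $L_n=O(n)$, the strong law holds if and only if $\sum_ne^{-cL_n}<\infty$ for every $c>0$.
\item Neither of \eqref{C1} and \eqref{C2} implies the other. The strong law holds when $L_n\sim c(\log n)^2$, yet fails for some growth-fragmentations with $L_n\ge c(\log n)^2$.
\end{enumerate}
\end{cor}

For the weak limits, let $\Phi(q)=\int(1-e^{-qz^d})\mu(\dd z)$. When $\rho>0$, define $\varphi$ by $\Phi(1/\varphi(t))=1/t$.

\begin{prop}\label{P1}
Assume \eqref{H} and \eqref{RV}, and let $x,q>0$.
\begin{enumerate}
\item There is a deterministic $b>0$ with $A(t)/b(t)\to1$ in $\PP_x$-probability if and only if $L(t)\to\infty$ or $\rho=\omega$. If $L(t)\to\infty$, then $A(t)/\EE_xA(t)\to1$ in $\mathbb L^1$.
\item If $\rho>0$ and $L(t)\to0$, then
$\EE_xe^{-qA(t)/\varphi(t)}\to\exp\big(-x^{\rho-a}\EE(\MM^{\rho/\omega})q^{\rho/\omega}\big)$.
\item If $L(t)\to\ell\in(0,\infty)$, then
\[
\EE_xe^{-qA(t)/t^d}\to\exp\Big(-\ell\int_0^\infty\frac{\dd z}{z^2}\int_0^1\EE\big(1-e^{-qz^dA(s/z)}\big)\dd s\Big).
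\]
\end{enumerate}
\end{prop}

We now drop \eqref{RV}. Let $\underline\rho$ and $\overline\rho$ be the lower and upper limits of $\log\Lb(u)/\log(1/u)$ as $u\to0$.

\begin{thm}\label{T2}
\begin{enumerate}
\item Assume \eqref{H}, $\underline\rho>a$ and
\begin{equation}\label{gap}
\overline\rho-\underline\rho<a\,(1-a/\overline\rho).
\end{equation}
Then there is $c>0$ such that, for every $x>0$, we have $A(t)/\EE_xA(t)=1+O(t^c)$, $\PP_x$-almost surely and in $\mathbb L^1$.
\item Let $a<\underline\rho<\overline\rho<\min(2,2a)$ satisfy the strict reverse of \eqref{gap}. Then there is a growth-fragmentation with these orders, whose cumulant has two roots, such that $A(t)/b(t)\to1$ in probability for no deterministic $b$.
\end{enumerate}
\end{thm}

We do not claim that \eqref{gap} is optimal when $\overline\rho>2a$, and we have no necessary and sufficient condition for a general $\Lambda$.

\section{Area near the origin}

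Under \eqref{RV} we write $r=\rho/a\le d$. Then $\mb(t)\sim L(t)/t$ varies regularly with index $-r$.

\subsection{The expectation}

\begin{lem}\label{moment}
Let $0\le\gamma<d+1-\overline\rho/a$. Then $F(t)\le Ct^\gamma$ for all $t>0$. If also $\gamma\le d$, then $R_\lambda(t)\le C_\lambda t^{1+\gamma}$ for $t\le1$.
\end{lem}

\begin{proof}
At time $\tau_\lambda$, either $Z\le\lambda e^a$ or $\xi$ jumps by more than $1$. By \eqref{exit}, the compensation formula and $\int_1^\infty e^{\omega y}\Lambda(\dd y)<\infty$, we get $\EE[1+Z(\tau_\lambda)^d;\tau_\lambda\le\lambda t]\le C_\lambda t$.

Suppose that $F(t)\le Ct^\beta$ for all $t$, with $0\le\beta\le d$. Then $R_\lambda(t)\le C_\lambda t^{1+\beta}$. Also $G(t)\le Ct^{1+\beta}\int z^{d-\beta}\mu(\dd z)$, and the integral is finite if $\beta=0$ or $\beta<d-\overline\rho/a$. In that case \eqref{up} gives $F(t)\le Ct^{1+\beta}$. Since $F\le1$, a bound with one exponent implies the bound with any smaller nonnegative exponent. Starting from $\beta=0$, finitely many steps prove the lemma.
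\end{proof}

\begin{lem}\label{meanlem}
Under \eqref{RV} with $\rho>0$, we have $F\sim G$, and \eqref{mean} holds.
\end{lem}

\begin{proof}
By Fubini's theorem, $g(s)=\mathbb EV(s/I)$. The bounded nondecreasing function $V$ varies regularly at $0$ with index $d-r$. Hence $V(s/I)\le CV(s)(1+I^{-(d-r+1/2)})$ for small $s$, and this bound is integrable by Lemma \ref{moment}. Therefore $g(s)\sim V(s)\mathbb EI^{r-d}$ and
\[
G(t)\sim tV(t)\,\mathbb E(I^{r-d})/(d-r+1).
\]
Lemma \ref{moment} with $\gamma$ slightly larger than $d-r$ gives $R_\lambda=o(G)$. Letting $\lambda\downarrow1$ in \eqref{low} and \eqref{up} gives $F\sim G$. Finally, $\EE_xA(t)=x^\omega F(tx^{-a})$ by \eqref{scal}.
\end{proof}

\subsection{The strong law without regular variation}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
By \eqref{gap} we can choose $1<r_1<\underline\rho/a$ and $\overline\rho/a<r_2<d+1$ such that
\[
\nu:=r_1-(r_2-1+1/r_2)>0 .
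\]
Put $\gamma=d+1-r_2\in(0,d)$ and $B(t)=t^{\gamma+1-1/r_2}=t^{d+1-r_1+\nu}$. Throughout, $t$ is small.

\emph{Step 1: first bounds.} Let $H(t)=t^{-d}F(t)$. By \eqref{low},
\[
F(t)\ge cG(t/2)\ge ct\,g(t/4)\ge ct^{d+1}\mu((t/4,1/8])\inf_{[2t,1]}H\ge ct^{d+1-r_1}\inf_{[2t,1]}H .
\]
As $r_1>1$, this gives $H(t)\ge\inf_{[2t,1]}H$ for small $t$, so $\inf_{(0,1]}H>0$. Consequently
\begin{equation}\label{lb}
\min(F(t),G(t))\ge ct^{d+1-r_1}=ct^{-\nu}B(t).
\end{equation}
Lemma \ref{moment} gives $R_2(t)\le CB(t)$. Together with $\mb(z)\le Cz^{-r_2}$, it also gives, for each fixed $K$,
\begin{equation}\label{B}
\sup_{z\le t^{1/r_2}}z^dF(t/z)\le CB(t),\qquad t\int_{z>t^{1/r_2}}z^dF(Kt/z)\mu(\dd z)\le CB(t).
\end{equation}

\emph{Step 2: comparison of $A$ and $S$.} Call $\beta>0$ admissible if for every $K$ there is $C$ with $F(Kt)\le Ct^{-\beta}F(t)$ for $t\le1$. By \eqref{lb}, $r_2-r_1$ is admissible. If $\beta$ is admissible, then \eqref{up} and \eqref{B} give
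\begin{align*}
F(Kt)&\le CB(t)+Ct\int_{z\le t^{1/r_2}}z^dF(2Kt/z)\mu(\dd z)\\
&\le CB(t)+Ct^{-\beta(1-1/r_2)}\,t\,g(t/4)\le Ct^{-\beta(1-1/r_2)}F(t).
\end{align*}
So every $\beta>0$ is admissible. By \eqref{low}, \eqref{up} and \eqref{lb}, it follows that $F(Kt)+G(Kt)\le Ct^{-\beta}G(t)$ for all $K$ and $\beta>0$.

Take $\lambda=\lambda_t=1+t^{1/3}$. Since $g$ is nondecreasing,
\begin{equation}\label{reg}
G(\lambda t)-G(t/\lambda)\le2t^{1/3}G(3t)\le Ct^{1/4}G(t).
\end{equation}
By \eqref{exit}, $\PP(\tau_\lambda\le2t)\le Ct^{1/3}$. If $Z(\tau_\lambda)\notin[1/2,2]$, then $\tau_\lambda=\tau_2$. Hence
\[
R_\lambda(t)\le Ct^{1/3}F(2t)+R_2(t)\le Ct^cG(t).
\]
Now \eqref{low} and \eqref{up} yield
\begin{equation}\label{AS}
\EE|A(t)-S(t)|=F(t)+G(t)-2\EE\min(A(t),S(t))\le Ct^cG(t).
\end{equation}

\emph{Step 3: concentration.} Say that $\beta>0$ is good if, for some $c$ and $C$,
\begin{equation}\label{good}
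\EE\big(A(v)-t^{-\beta}F(v)\big)_+\le Ct^cF(v)\qquad\text{whenever }0<t\le\min(v,1).
\end{equation}
If $v\ge t^\epsilon$, then $F(v)\ge ct^{d\epsilon}$. As $\EE(\MM-y)_+\le Cy^{1-p}$, the left side of \eqref{good} is then at most $Ct^{\beta(p-1)-pd\epsilon}F(v)$. Taking $\epsilon=1$ shows that large $\beta$ are good. Taking $\epsilon$ small shows that it suffices to check \eqref{good} for $v=t$, since for $t\le v\le t^\epsilon$ we have $t^{-\beta}\ge v^{-\beta}$ and $v^c\le t^{c\epsilon}$.

Let $\beta$ be good, and put $v_i=(t-s_i)/z_i$. Let $S'$ be the sum of $z_i^d\min(A_i(v_i),t^{-\beta}F(v_i))$ over the atoms with $z_i\le t^{1/r_2}$ and $t-s_i\ge t^{1+1/r_2}$. For these atoms $v_i\ge t$. By \eqref{B}, \eqref{good} and the convexity of $G$,
\[
\EE(S(t)-S')\le CB(t)+G(t^{1+1/r_2})+Ct^cG(t)\le Ct^cG(t).
\]
The terms of the Poisson sum $S'$ are at most $Ct^{-\beta}B(t)$, so $\operatorname{Var}S'\le Ct^{\nu-\beta}G(t)^2$.

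If $\beta\ge\nu$, set $y=t^{-(\beta-\nu/2)}F(t)$. Then
\[
\EE(S'-y)_+\le\frac{\operatorname{Var}S'}{y-\EE S'}\le Ct^{\nu/2}G(t),
\]
and \eqref{AS} shows that $\beta-\nu/2$ is good. Hence some $\beta<\nu$ is good. For this $\beta$ the variance bound gives $\EE|S(t)-G(t)|\le Ct^cG(t)$. With \eqref{AS}, this proves the claim in $\mathbb L^1$.

\emph{Step 4: almost sure convergence.} Define $u_n$ by $G(u_n)=n^{-N}$, with $N$ large. By \eqref{lb}, $u_n\le Cn^{-N/d}$. Markov's inequality and the Borel--Cantelli lemma give $S(u_n)/G(u_n)=1+O(1/n)$ almost surely. By monotonicity and $G(t)\le Ct$, we get $S(t)/G(t)=1+O(t^{1/N})$. Along dyadic times, \eqref{exit} and the Borel--Cantelli lemma give $\sup_{s\le2t}|\xi(s)|=O(t^{2/5})$ almost surely. So \eqref{sw} holds with $\lambda=\lambda_t$ for all small $t$, and we conclude by \eqref{reg} and \eqref{AS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
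Write $r_1=\underline\rho/a$ and $r_2=\overline\rho/a$. Then $1<r_1<r_2<2$ and $r_1-1<(r_2-1)^2/r_2$. Set $\epsilon_k=2^{-k!}$, $u_k=\epsilon_k^{1/r_2}$, $v_k=\epsilon_k/u_k>u_k$, and
\[
\mu(\dd z)=z^{-1-r_1}\one_{\{z<1/2\}}\dd z+\sum_k\big(u_k^{-r_2}\delta_{u_k}+v_k^{-r_2}\delta_{v_k}\big)(\dd z).
\]
As $\overline\rho<2$, this comes from a L\'evy measure on $(-\infty,0)$, which has the prescribed orders. Add a Gaussian part, and a drift such that $\kappa(2)<0$. Then $\kappa$ tends to infinity at both ends of $(\overline\rho,\infty)$. It thus has two roots, and $d>r_2$. We fix a large $k$ and drop the subscripts.

The number of atoms with $z_i=v$ and $s_i\le v/16$ is Poisson with mean $v^{1-r_2}/16\to\infty$. Each contributes at least $v^dA_i(1/16)$ to $S(v/8)$. By \eqref{sw}, $A(v/4)\ge cv^{d+1-r_2}$ with probability tending to $1$. With probability $1-e^{-1/4}$ there is an atom with $z_i=u$ and $s_i\le\epsilon/4$, and it contributes at least $u^dA_i(v/4)$ to $S(\epsilon/2)$. Thus, with probability bounded away from $0$,
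\[
A(\epsilon)\ge cu^dv^{d+1-r_2}=c\,\epsilon^{d-(r_2-1)^2/r_2}.
\]

On the other hand, $\epsilon\mu([u,1))\le C$. So with probability bounded away from $0$ there is no atom with $z_i\ge u$ and $s_i\le2\epsilon$. The remaining atoms are independent of this event and contribute at most $C\epsilon^{d+1-r_1}$ to the mean of $S(2\epsilon)$. For the absolutely continuous part of $\mu$, this follows from Lemma \ref{moment} with $d-r_1<\gamma<d+1-r_2$. The later Dirac masses contribute less than any power of $\epsilon$. Thus $A(\epsilon)\le C\epsilon^{d-(r_1-1)}$ with probability bounded away from $0$. These two bounds are incompatible with a weak law.
\end{proof}

\subsection{Weak limits}

We assume \eqref{RV} from now on. If $r=1$ and $L\to\infty$, then $d>1$, because $z^d\mb(z)\to0$. In that case Lemma \ref{meanlem} and Karamata's theorem give
\begin{equation}\label{kar}
F(t)\sim G(t)\sim c\,t^dL(t),\qquad V(t)\sim\frac{t^{d-1}L(t)}{d-1},\qquad\int_{z>t}\sqrt z\,\mu(\dd z)\sim\frac{2L(t)}{\sqrt t}.
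\end{equation}

\begin{lem}\label{lower}
Suppose that $r=1$ and $L\to\infty$. For every $\delta\in(0,1)$ there is $c>0$ such that $\PP(S(t)\le(1-\delta)G(t))\le e^{-cL(t)}$ for small $t$.
\end{lem}

\begin{proof}
Keep only the atoms with $z_i\le Kt$ and $A_i(\infty)\le K'$. By Lemma \ref{moment}, $F(v)\le Cv^{d-1/2}$. So the mean of the discarded part of $S(t)$ is at most
\[
Ct^{d+1/2}\int_{z>Kt}\sqrt z\,\mu(\dd z)+tV(Kt)\,\EE[\MM;\MM>K'].
\]
By \eqref{kar}, this is less than $\delta G(t)/2$ for small $t$, if we choose $K$ and then $K'$ large. A Poisson sum with mean $m$ and terms in $[0,y]$ falls below $m-u$ with probability at most $e^{-u^2/(2ym)}$. Apply this with $y=K'(Kt)^d$ and $u=\delta G(t)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We use the exponential formula
\[
-\log\EE e^{-qS(t)}=\int_0^t\dd s\int\mu(\dd z)\,\EE\big(1-e^{-qz^dA(s/z)}\big).
\]

(ii) The concave function $\Phi$ varies regularly at infinity with index $\rho/\omega$, so $\varphi$ varies regularly. Also $t\Phi(y/\varphi(t))$ tends to $y^{\rho/\omega}$ and is at most $1+y$. For $\eta\in(0,1)$, restricting the integral to $s\ge\eta t$ and $z\le\eta^2t$ gives the first of the bounds
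\[
(1-\eta)\,t\,\EE\Phi\Big(\frac{qA(1/\eta)}{\varphi(t)}\Big)-t\mb(\eta^2t)\le-\log\EE e^{-qS(t)/\varphi(t)}\le t\,\EE\Phi\Big(\frac{q\MM}{\varphi(t)}\Big).
\]
As $L\to0$, we have $t\mb(\eta^2t)\to0$. Let $t\to0$ and then $\eta\to0$. The factor $x^{\rho-a}$ comes from \eqref{scal}.

(iii) Here $r=1<d$. We have $-\log\EE e^{-qS(t)/t^d}=\int\chi\,\dd\mu_t$, where $\mu_t=t\mu(t\,\cdot)$ and $\chi(z)=\int_0^1\EE(1-e^{-qz^dA(s/z)})\dd s$. The function $\chi$ is continuous and at most $\min(1,qz^d)$. The measures $\mu_t$ converge vaguely to $\ell z^{-2}\dd z$ on $(0,\infty)$, and Karamata's theorem controls the contributions of $0$ and $\infty$.

(i) Suppose that $L\to\infty$, so that $r\ge1$. If $r>1$, apply Theorem \ref{T2}. If $r=1$, Lemma \ref{lower} gives $\EE|S(t)-G(t)|=2\EE(G(t)-S(t))_+=o(G(t))$. Then $A/F\to1$ in probability, and in $\mathbb L^1$ by Scheff\'e's lemma. If $r=d\le1$, then $L\to0$, and the limit in (ii) is a positive constant.

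It remains to exclude a weak law with some normalization $b$ when $r<d$ and $L(w_n)\le C$ along a sequence $w_n\to0$. We may assume that $\mu$ is infinite, as otherwise $A$ vanishes near $0$. Put $u_n=1/\mb(w_n)\ge cw_n$. For a suitable $K$ and all large $n$, we have $\mb(Ku_n)\le\mb(w_n)/2$. This follows from regular variation if $r>0$, and from $L\to0$ if $r=0$.

With probability bounded away from $0$, there is thus an atom with $s_i\le u_n/4$, $w_n<z_i\le Ku_n$ and $A_i(1/(4K))\ge c$. Then $S(u_n/2)\ge cw_n^d$. By \eqref{sw}, $b(u_n)\ge cw_n^d$ for large $n$.

Next fix $\eta\in(0,1)$. With probability tending to $\exp(-2\eta^{-r})$, no atom has $s_i\le2u_n$ and $z_i>\eta w_n$. The remaining atoms are independent of this event. For large $n$ they contribute at most $2u_nV(\eta w_n)\le C\eta^{d-r}w_n^d$ to the mean of $S(2u_n)$, with $C$ independent of $\eta$. Hence $b(u_n)\le C\eta^{d-r}w_n^d$ for large $n$, a contradiction when $\eta$ is small.
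\end{proof}

\section{The almost sure behaviour at the critical index}

In the next two subsections we assume that $r=1$ and $L\to\infty$, so that $d>1$ and \eqref{kar} holds. We write $t_n=2^{-n}$.

\subsection{Sufficiency}

The area need not have exponential moments. The key estimate gives such a moment on the event that no cell becomes too large, with an order determined by $L$.

Fix an increasing $C^2$ function $f$ on $(0,\infty)$ such that $0<f(z)\le z^d+z^{pd}$ everywhere, with equality near $0$, and $f(z)=\sqrt z$ for large $z$. Let $\mathcal G$ be the generator of the Markov process $Z$, and put $\mathcal Bf(z)=\int f(zu)\mu(\dd u)$. By \eqref{kar}, for each $z_0>0$,
\begin{equation}\label{Bf}
\mathcal Bf(z)\le C\big(1+\mb(1/z)\big)\qquad(z\ge z_0).
\end{equation}

\begin{lem}\label{expo}
There is $c_0>0$ with the following property. Let $J\ge1$ be an integer and let $\varepsilon\in(0,1]$ satisfy $\varepsilon L_j\le j$ for $1\le j<J$. Then, for every $z>0$,
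\[
\mathbf E_z\exp\big(c_0\varepsilon A(1)\one_{\Gamma_{2^J}}\big)\le1+\varepsilon f(z).
\]
\end{lem}

\begin{proof}
Let $h=1+\varepsilon f$. We first show that, for a constant $K$ independent of $\varepsilon$ and $J$,
\begin{equation}\label{super}
\frac{\mathcal Gh(z)}{h(z)}+\varepsilon\mathcal Bf(z)\le Kz\log h(z)\qquad(0<z<2^J).
\end{equation}
The left side equals $\frac\varepsilon h(\mathcal Gf+\mathcal Bf+\varepsilon f\mathcal Bf)$. Near $0$, comparison of $f$ with $z^d+z^{pd}$ gives
\[
\mathcal Gf(z)+\mathcal Bf(z)\le\kappa(\omega)z^d+\kappa(p\omega)z^{pd},\qquad f(z)\mathcal Bf(z)\le Cz^{2d}.
\]
Since $\kappa(\omega)=0$, $\kappa(p\omega)<0$ and $p<2$, the left side of \eqref{super} is negative on an interval $(0,z_0]$ that does not depend on $\varepsilon$.

The functions $f$, $z|f'|$ and $z^2|f''|$ are at most $C\sqrt z$, and $\int_1^\infty e^{ay/2}\Lambda(\dd y)<\infty$. So $\mathcal Gf(z)\le Cz$ for $z\ge z_0$. On $[z_0,2)$, the left side of \eqref{super} is therefore at most $C\varepsilon z$, while $\log h\ge c\varepsilon$.

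Now let $2^j\le z<2^{j+1}$ with $1\le j<J$. By \eqref{Bf}, the left side is at most $Cz\varepsilon(1+L_j)$. The hypothesis and the slow variation of $L$ give
\[
\varepsilon(1+L_j)\le C\min(j,\varepsilon2^{j/4})\le C\log(1+\varepsilon2^{j/2})\le C\log h(z).
\]
For the middle inequality, distinguish whether $\varepsilon2^{j/4}\le1$ or not. This proves \eqref{super}.

The lemma is trivial for $z\ge2^J$, so let Eve start from $z<2^J$. Let $\sigma$ be the first time that $Z\ge2^J$. For $t\le1$ put $w(t)=e^{K(t-1)}\in(0,1]$, and consider
\[
N(s)=h(Z(s))^{w(t-T(s))}\prod_{s_i\le s}h\big(Z(s_i-)z_i\big)^{w(t-T(s_i))}.
\]
By It\^o's formula, the drift of $N$ is $N(s-)$ times
\[
-KwZ\log h(Z)+\frac{\mathcal G(h^w)(Z)}{h(Z)^w}+\int_{y<0}\frac{h(Ze^{ay})^w}{h(Z)^w}\Big(h\big(Z(1-e^y)^a\big)^w-1\Big)\Lambda(\dd y),
\]
where $Z=Z(s-)$ and $w=w(t-T(s))$. By concavity, $\mathcal G(h^w)\le wh^{w-1}\mathcal Gh$ and $h^w-1\le w\varepsilon f$. The ratio inside the integral is at most $1$, as $h$ is increasing. So by \eqref{super} the drift is nonpositive up to time $\sigma$, and $N(\cdot\wedge\sigma)$ is a nonnegative supermartingale. Since $h\ge1$,
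\begin{equation}\label{onegen}
\mathbf E_z\prod_{s_i\le\sigma}h\big(Z(s_i-)z_i\big)^{w(t-T(s_i))}\le h(z)^{w(t)}\qquad(t\le1).
\end{equation}

Let $\mathcal U_n$ be the set of cells of generation $n$ each of whose strict ancestors stayed below scale $2^J$ before giving birth to the next one. These cells are born with scale less than $2^J$. By the branching property, \eqref{onegen} and induction on $n$,
\[
\mathbf E_z\prod_{u\in\mathcal U_n}h(\hat z_u)^{w(t-b_u)}\le h(z)^{w(t)}\qquad(t\le1).
\]
Take $t=1$. The product is always at least $1$. On $\Gamma_{2^J}$, the set $\mathcal U_n$ is the whole generation $n$, and Lemma \ref{basic}(i) shows that the lower limit of the product is at least $\exp(e^{-K}\varepsilon A(1))$. Fatou's lemma concludes the proof, with $c_0=e^{-K}$.
\end{proof}

\begin{lem}\label{suff}
If \eqref{C1} and \eqref{C2} hold, then $S(t)\sim G(t)$ almost surely.
\end{lem}

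\begin{proof}
As $S$ is monotone and $G$ varies regularly, it suffices to prove convergence along $t=vt_n$ for each fixed rational $v\in(1/2,1]$. Fix $\delta\in(0,1)$. Condition \eqref{C2}, with $j$ fixed, gives $\log^+W(m)=o(m)$. Hence $\sum_ne^{-cL_n}<\infty$ for all $c>0$, and Lemma \ref{lower} takes care of the lower deviations.

Let $\eta>0$, to be chosen later. By \eqref{C2}, there is $k\ge2$ such that $\log^+W(k'L_j)\le\eta k'j$ for all $k'\ge k$ and $j\ge1$. For large $n$ define
\[
J=\min\{j\ge1:L_j>L_n/k\},\qquad\varepsilon=\frac{\log W(L_n)}{\eta L_n}.
\]
Then $J<n$ and $0<\varepsilon\le1$. If $j<J$ and $L_j>0$, taking $k'=L_n/L_j$ gives $\varepsilon L_j\le j$. So Lemma \ref{expo} applies.

Call an atom with $s_i\le t$ bad if its cell system, rescaled to start from scale $z_i$, contains a cell that reaches scale $2^Jt$. By Lemma \ref{basic}(ii) and \eqref{kar}, the probability that there is a bad atom is at most
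\[
t\int\min\big(1,(z/(2^Jt))^d\big)\mu(\dd z)\le C\big(2^{-n}+2^{-J}L_{n-J}\big).
\]
Since $L_n\le kL_J$, this is summable in $n$ by \eqref{C1}.

Let $S'$ be the contribution of the other atoms to $t^{-d}S(t)$. Given $z_i$, the $i$-th term of $S'$ is stochastically dominated by $A(1)\one_{\Gamma_{2^J}}$ under $\mathbf P_{z_i/t}$. For $\theta\in(0,1)$ and $y\ge0$ we have $e^{\theta y}-1-\theta y\le\theta^2(e^y-1)$. The exponential formula, Lemma \ref{expo} and \eqref{Bf} therefore give
\[
\log\EE\exp\big(\theta c_0\varepsilon(S'-\EE S')\big)\le\theta^2\varepsilon\,t\,\mathcal Bf(1/t)\le C\theta^2\varepsilon L_n .
\]
We have $\EE S'\le t^{-d}G(t)$ and $t^{-d}G(t)\ge cL_n$. Choosing $\theta$ small in terms of $\delta$, we obtain
\[
\PP\big(S'>(1+\delta)t^{-d}G(t)\big)\le e^{-c_\delta\varepsilon L_n}=W(L_n)^{-c_\delta/\eta},
\]
with $c_\delta>0$ independent of $\eta$. Take $\eta=c_\delta/2$. Ranking the $L_n$ in increasing order shows that $\sum_nW(L_n)^{-2}\le\sum_ll^{-2}$. We conclude by the Borel--Cantelli lemma.
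\end{proof}

\subsection{Necessity}

\begin{lem}\label{nec}
If $S(t)\sim G(t)$ almost surely, then \eqref{C1} and \eqref{C2} hold.
\end{lem}

\begin{proof}
\emph{Step 1: independent blocks.} For a point $(s,z,A)$ write $Y_n=z^dA((t_n-s)/z)$. Let $D_n$ be any measurable set of points with $s\in(t_n/2,t_n]$, and let $S_n$ be the sum of $Y_n$ over the atoms in $D_n$. Let $q_n$ satisfy $\PP(S_n\le q_n)\ge1/2$. We claim that for every $\delta>0$ the events $E_n=\{S_n\ge q_n+\delta G(t_n)\}$ satisfy
\begin{equation}\label{blocks}
\sum_n\PP(E_n)<\infty .
\end{equation}
The $E_n$ are independent. The event $E_n'=\{S(t_n)-S_n\ge(1-\delta/2)G(t_n)-q_n\}$ is independent of $(E_m)_{m\le n}$ and has probability at least $1/3$ for large $n$. Suppose that the series diverges. Then almost surely some $E_n$ with $n\ge N$ occurs. Decomposing according to the first one gives $\PP(\bigcup_{n\ge N}E_n\cap E_n')\ge1/3$ for all large $N$. But $S(t_n)\ge(1+\delta/2)G(t_n)$ on $E_n\cap E_n'$, which contradicts the hypothesis.

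\emph{Step 2: the available atoms.} Let $j_0$ be large, $j\ge j_0$ and $n-j\ge j_0$. If $s\in(t_n/2,3t_n/4]$ and $z\in(t_{n-j+1},t_{n-j}]$, then $v=(t_n-s)/z$ lies in $[t_j/4,t_j]$. By \eqref{kar}, $z^dF(v)$ is of order $t_n^dL_j$. By Proposition \ref{P1}(i), $\PP(F(v)/2\le A(v)\le2F(v))\ge1/2$. Also $\mu((t_{i+1},t_i])\sim2^iL_i$. So there are constants $c_1,c_2,c_3>0$, unaffected by increasing $j_0$, and sets $Q_{n,j}$ of points with $s$ and $z$ as above, such that
\[
c_1t_n^dL_j\le Y_n\le c_2t_n^dL_j\ \text{ on }Q_{n,j},\qquad\mathbf n(Q_{n,j})\ge c_32^{-j}L_{n-j}.
\]
For fixed $n$ these sets are disjoint. The measure $\mathbf n$ is diffuse, so they have subsets of any smaller measure.

\emph{Step 3: proof of \eqref{C1}.} Let $Q_n$ be the union of the $Q_{n,j}$ with $L_n\le KL_j$. Choose $D_n\subset Q_n$ of measure $\pi_n=\min(1/2,\mathbf n(Q_n))$. We may take $q_n=0$. A single atom in $D_n$ gives $S_n\ge c_1t_n^dL_n/K\ge\delta G(t_n)$, for a suitable $\delta>0$. By \eqref{blocks}, $\sum\pi_n<\infty$, and hence $\sum\mathbf n(Q_n)<\infty$. So the terms of \eqref{C1} with $i,j\ge j_0$ have a finite sum. For fixed $i$ the sum over $j$ is finite. For fixed $j$ only finitely many terms are nonzero, because $L\to\infty$.

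\emph{Step 4: proof of \eqref{C2}.} Fix $\eta\in(0,1)$. For each $n\ge2j_0$ choose any $j\in[j_0,n/2]$, and set $N=\lceil\eta L_n/L_j\rceil$. If $j_0$ is large, then $N\le2L_n$, and Potter's bounds give $L_{n-j}\ge2^{-j/2}L_n/2$. Hence $4^{-j}N\le\mathbf n(Q_{n,j})$. Choose $D_n\subset Q_{n,j}$ of measure $4^{-j}N$. By Markov's inequality we may take
\[
q_n=2c_24^{-j}Nt_n^dL_j\le\tfrac12c_1Nt_n^dL_j .
\]
If $D_n$ contains exactly $N$ atoms, then $S_n\ge q_n+\frac12c_1\eta t_n^dL_n$. This has probability at least $e^{-N}4^{-jN}\ge e^{-3jN}$. As $j$ was arbitrary, \eqref{blocks} gives
\[
\Sigma_\eta:=\sum_{n\ge2j_0}\ \max_{j_0\le j\le n/2}\exp\big(-3j\lceil\eta L_n/L_j\rceil\big)<\infty .
\]
Now fix $j\ge j_0$ and $k>0$. Each $n\ge2j$ with $L_n\le kL_j$ contributes at least $e^{-3j(\eta k+1)}$ to this sum. Therefore
\[
W(kL_j)\le2j+\Sigma_\eta e^{3j(\eta k+1)},\qquad\text{and}\qquad\limsup_{k\to\infty}\sup_{j\ge j_0}\frac{\log^+W(kL_j)}{kj}\le3\eta .
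\]
Let $\eta\to0$. The indices $j<j_0$ are covered by $L_j\le CL_{j_0}$.
\end{proof}

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{Cor}}

We need one classical test \cite[Theorem III.9]{B96}. Let $\Sigma$ be a driftless subordinator, and let $\varphi$ be a positive function such that $\varphi(t)/t$ is increasing. Then either $\Sigma(t)/\varphi(t)\to0$ almost surely, or $\limsup_{t\to0}\Sigma(t)/\varphi(t)=\infty$ almost surely.

\begin{proof}[Proof of Theorem \ref{T1}]
Formula \eqref{mean} was proved in Lemma \ref{meanlem}, and (ii) clearly implies (i).

If $r>1$, then (ii) holds by Theorem \ref{T2}. Moreover $L_{n+1}/L_n\to2^{r-1}>1$. So only boundedly many values of $i$ contribute to \eqref{C1}. Also $W(m)\le C\log(2+m)$ and $\log^+L_j\le Cj$, which gives \eqref{C2}.

If $r=1$ and $L\to\infty$, then (iii) implies (ii) by Lemma \ref{suff} and Proposition \ref{P1}(i). If (i) holds, then $b\sim G$ by Proposition \ref{P1}(i), and Lemma \ref{nec} gives (iii).

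In the remaining cases, which include $r<1$, $L$ does not tend to infinity. Then $W(m)=\infty$ for some $m$, and \eqref{C2} fails. We must show that (i) fails too. If $r<d$, this follows from Proposition \ref{P1}(i). Otherwise $r=d\le1$, and (i) would force $b\sim\varphi$ by Proposition \ref{P1}(ii). Since $\Phi$ is strictly concave, $\varphi(t)/t$ is increasing.

Consider the subordinator $\Sigma(t)=\sum_{s_i\le t}z_i^dA_i(1)$. Its Laplace exponent is $\EE\Phi(qA(1))$, which is equivalent to $F(1)\Phi(q)$ as $q\to\infty$. So $\Sigma(t)/\varphi(t)\to F(1)>0$ in probability, and the test gives $\limsup\Sigma/\varphi=\infty$ almost surely. The number of atoms with $z_i>s_i$ has mean $\int z\,\mu(\dd z)\le V(1)<\infty$. Hence $S(2t)\ge\Sigma(t)$ for all small $t$. It follows that $\limsup A/\varphi=\infty$ almost surely, and (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
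Potter's bounds give $L_i\le C2^{j/4}L_{i+j}$. So the series in \eqref{C1} is at most
\[
CK\sum_j2^{-3j/4}L_jW(KL_j).
\]
Also $\log^+L_j=o(j)$. Thus \eqref{C1} holds if $\log^+W(KL_j)=o(j)$ for each $K$.

In case (i), $\log^+W(m)\le C\log(2+m)$, and both conditions follow.

In case (ii), the series condition is equivalent to $\log^+W(m)=o(m)$, which is implied by \eqref{C2}. Conversely, this bound and $L_j=O(j)$ give both conditions.

For (iii), note first that if $a<2$, any sequence tending to infinity with successive ratios tending to $1$ is equivalent to the sequence $(L_n)$ of some growth-fragmentation with $\rho=a$. It suffices to choose the drift as in the proof of Theorem \ref{T2}(ii). Both conditions are unchanged when $(L_n)$ is replaced by an equivalent sequence.

The sequence $L_n=\log n$ satisfies \eqref{C1}, since $W(KL_j)\le j^K$, but not \eqref{C2}. The strong law for $L_n\sim c(\log n)^2$ follows from (ii). Finally, set $n_1=1$, $n_{l+1}=2\cdot4^{n_l}$, and
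\[
L_n=\Big(\#\Big\{1\le i\le n:\ i\notin\textstyle\bigcup_l(n_l,4^{n_l}]\Big\}\Big)^2 .
\]
Then $c(\log n)^2\le L_n\le n^2$. So $\log^+W(kL_j)\le C\sqrt k\,j$, and \eqref{C2} holds. For $j=n_l$ and $1\le i\le4^j-j$, we have $L_{i+j}=L_j$. These terms contribute at least $2^{-j}(4^j-j)$ to the series in \eqref{C1} with $K=1$, which therefore diverges.
\end{proof}

\section{Application to random maps}

For $\theta\in(1,3/2]$, Bertoin, Budd, Curien and Kortchemski \cite{BBCK} introduced a cumulant $\kappa_\theta$ whose growth-fragmentation with index $1-\theta$ describes the perimeters of large Boltzmann maps sliced at heights. The case $\theta=3/2$ corresponds to the Brownian disk \cite{LR}. As computed in \cite[Section 6]{G}, we have $\omega=\theta+1/2$ and $\Lb(u)\sim c_\theta u^{-\theta}$ for some $c_\theta>0$.

For $\alpha=1-\theta$, Theorem \ref{T2} adds a polynomial rate to the strong law of \cite{G}: almost surely,
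\[
A(t)=\EE_xA(t)\,(1+O(t^c)).
\]
For a general index $\alpha=-a$, our results give three regimes.
\begin{itemize}[itemsep=1pt]
\item If $a<\theta$, then $A(t)$ is almost surely equivalent to a constant times $x^{\theta-a}t^{1+1/(2a)}$.
\item If $a=\theta$, then $t^{-1-1/(2\theta)}A(t)$ converges in distribution to the infinitely divisible law of Proposition \ref{P1}(iii), which does not depend on $x$.
\item If $a>\theta$, the same quantity converges in distribution to a positive stable law of index $2\theta/(2\theta+1)$.
\end{itemize}

\end{document}
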